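# Traverso's formula at finite level

Claude

*Autonomous unpublished manuscript*

**ABSTRACT.** Let $D$ be a $p$-divisible group with Newton polygon $\nu$ over an algebraically closed field of characteristic $p>0$. Let $\mathfrak s_D(m)$ be its level $m$ stratum in a versal family. Traverso's formula gives $\dim\mathfrak s_D(m)$ in terms of $\nu$ when $m$ is large. For all $p$, $\nu$ and $m$ we determine the *largest possible value* of $\dim\mathfrak s_D(m)$. It is Traverso's number plus the value of an explicit assignment problem attached to $\nu$. It is attained, for all $m$ at once, on a dense open subset of the Newton polygon stratum. For $p>2$ we prove the analogous result for *Siegel modular varieties*.

## 1. Introduction

Fix a prime $p$, an algebraically closed field $k$ of characteristic $p$, and positive integers $c,d$. Put $r:=c+d$. Consider a $p$-divisible group of codimension $c$ and dimension $d$ over a smooth $k$-scheme $\mathcal A$ of pure dimension $cd$, and assume that it is versal at all closed points. Let $D$ be its fibre at a closed point. Let $\lambda_1\le\dots\le\lambda_r$ be the slopes of $D$ and let $\nu:[0,r]\to[0,d]$ be its Newton polygon. Write $\mathcal N_\nu\subseteq\mathcal A$ for the Newton polygon stratum of $\nu$.

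For $m\ge1$, the level $m$ stratum $\mathfrak s_D(m)\subseteq\mathcal A$ is the locus where the $p^m$-torsion is geometrically isomorphic to $D[p^m]$. Put $\gamma_D(m):=\dim\mathbf{Aut}(D[p^m])$, and let $n_D$ be the least level that determines $D$. Vasiu [Va, Thm. 1.2] proved that $\mathfrak s_D(m)$ is regular of pure dimension $cd-\gamma_D(m)$. He also proved Traverso's formula
$$\dim\mathfrak s_D(m)=\sum_{i<j}(\lambda_j-\lambda_i)\qquad(m\ge n_D).$$
At smaller levels the dimension is not an isogeny invariant. Our first goal is to extend the formula to all levels, by computing the maximal and generic value of this dimension in each isogeny class. Our second goal is to do the same for principally polarized abelian varieties.

**1.1. Definition.** Write $x_+:=\max(x,0)$. For integers $i,j\in[0,r]$ put
$$\xi_i:=2\nu(i)-2(i-c)_+,\qquad w(i,j):=\Big\lfloor 2\nu\Big(\frac{i+j}2\Big)\Big\rfloor-(i-c)_+-(j-c)_+ .$$
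Let $J:=\{i\mid\xi_i>0\}$. For $m\ge0$ put
$$\rho_\nu(m):=\max_\pi\sum_{i\in J}\big(w(i,\pi(i))-m\big)_+,$$
where $\pi$ runs through the permutations of $J$.

**1.2. Main Theorem.** *The following two properties hold.*

**(a)** *For all $m\ge1$ we have*
$$\dim\mathfrak s_D(m)\le\sum_{i<j}(\lambda_j-\lambda_i)+\rho_\nu(m).$$
*Equivalently, $\gamma_D(m)\ge\sum_i\xi_i-\rho_\nu(m)$.*

**(b)** *There is a dense open subset $\mathcal N_\nu^\circ\subseteq\mathcal N_\nu$ such that equality holds for all $m$ if $D$ is the fibre at a closed point of $\mathcal N_\nu^\circ$.*

Thus the bound is optimal for every $p$, $\nu$ and $m$. Ignoring the rounding in $w$ gives closed estimates.

**1.2.1. Corollary.** **(a)** *We have $\dim\mathfrak s_D(m)\le cd-\sum_i\min(m,\xi_i)$. On $\mathcal N_\nu^\circ$ the two sides differ by at most $\sum_{\xi_i>m}(\xi_i-\lfloor\xi_i\rfloor)$.*

**(b)** *If $m\le 2cd/r$, then*
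$$\dim\mathfrak s_D(m)-\dim\mathfrak s_D(n_D)\le\frac{(2cd-mr)^2}{4cd}+\frac14 .$$

For example, a generic supersingular group of height $2g$ has $\dim\mathfrak s_D(m)=(g-m)^2$ for $m\le g$. A generic isoclinic group with $(c,d)=(7,2)$ has strata of dimensions $6,1,0$ at the levels $1,2,3$. Here the rounding matters, since Corollary 1.2.1 (a) only gives the bound $2$ at level $2$.

**1.3. On literature.** The purity part of [Va, Thm. 1.2] was completed in [NVW] and [Yat]. We are concerned with its dimension part. The number $\gamma_D(1)$ can be read off from $D[p]$, cf. [Va, Subsect. 2.3]. Ding and Xiao [DX] computed all $\gamma_D(m)$ for $F$-cyclic groups.

Let $D$ be non-ordinary. Gabber and Vasiu [GV, Thm. 1] showed that $\gamma_D$ is concave and increases strictly up to $n_D$. Lau, Nicole and Vasiu [LNV] proved that $n_D\le\lfloor2\nu(c)\rfloor$, and that this is optimal for linear $\nu$. Together these results give an upper bound for $\dim\mathfrak s_D(m)$ that is linear in $m$; in the supersingular case it is $g(g-m)$. The number $\rho_\nu(m)$ vanishes exactly for $m\ge w(c,c)=\lfloor2\nu(c)\rfloor$. So Theorem 1.2 contains the bound of [LNV], as well as its optimality for all $\nu$.

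The closest computations concern a different invariant, the unipotent part of the Brauer group of a supersingular abelian variety of $a$-number one. See Zhang [Zh] for a special family and Yang [Ya] for the general case. The use of Smith normal forms over a skew valuation ring in Subsection 2.1 is as in [Ya, Subsects. 2.2 and 2.3]. The reduction to $a$-number one, and the use of one valuation for each slope, follow [LNV]. Proposition 2.3 is modelled on the classical fact that the inverse of a Bezoutian is a Hankel matrix.

**1.4. On contents.** Section 2 expresses $\gamma_D$, for $a$-number one, through an explicit square matrix of size $r-1$. Section 3 determines the generic elementary divisors of this matrix and proves Theorem 1.2. Section 4 treats Siegel modular varieties for $p>2$. We do not treat the polarized case for $p=2$, nor general Shimura varieties of Hodge type.

## 2. Truncations of cyclic Dieudonné modules

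In this section all slopes of $\nu$ lie in $(0,1)$. Let $K\supseteq k$ be algebraically closed. Let $W:=W(K)$, with Frobenius $\sigma$ and valuation $v$. Let $E:=W[F,V]$ be the Dieudonné ring. Put $\varepsilon(n):=(-n)_+$ and $F_n:=p^{\varepsilon(n)}F^n$; thus $F_n$ is $F^n$ or $V^{-n}$. Let $I:=\{n\in\mathbb Z\mid -d<n<c\}$.

Define the convex function $\Gamma(n):=\nu(c-n)$ on $[-d,c]$. Let $-d=n_0<\dots<n_t=c$ be the abscissae of its vertices. On the edge over $[n_{s-1},n_s]$ write $\Gamma(n)=\beta_s-\alpha_sn$. Thus $1>\alpha_1>\dots>\alpha_t>0$.

Consider an element
$$\Psi=\sum_{n=-d}^ca_nF^n\in E\quad\text{with }v(a_n)\ge\Gamma(n),\text{ with equality at }n_0,\dots,n_t.\tag{1}$$
Let $M:=E/E\Psi$ and let $e\in M$ be the class of $1$. The elements $F_ne$ with $-d\le n<c$ form a $W$-basis of $M$. The modules $M$ are exactly the Dieudonné modules of Newton polygon $\nu$ and $a$-number one, cf. [LNV, Sect. 5]. Put $N:=M[1/p]$, and write $\gamma_M(m)$ for the number $\gamma(m)$ of the corresponding $p$-divisible group.

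**2.1. A skew valuation ring.** Let $\mathcal O$ be the ring of series $\sum_{n\in\mathbb Z}b_n\tau^n$ with $b_n\in W$ and $b_n\to0$ for $n\to-\infty$, where $\tau b=\sigma(b)\tau$. It is a noncommutative discrete valuation ring with central uniformizer $p$ and residue skew field $K((\tau))$. Put $\mathcal K:=\mathcal O[1/p]$. We write $v$ for the valuation of $\mathcal K$ and $\operatorname{ord}$ for the $\tau$-adic valuation of $K((\tau))$. Matrices over $\mathcal K$ have Smith normal forms.

For a $W$-module $L$, let $L^\natural:=L\otimes_W\mathcal O$, a right $\mathcal O$-module. A $\sigma^n$-linear map $\varphi$ extends to the $\mathcal O$-linear map $\varphi\otimes\tau^n$, again denoted by $\varphi$. In particular $E$ acts on $M^\natural$.

**2.1.1. Lemma.** *Let $R:=W_m[\tau,\tau^{-1}]$ act on the perfect algebraic group $W_m=W/p^mW$, with $\tau$ acting as $\sigma$. For a matrix over $R$ with $n$ columns, the dimension of its kernel on $W_m^n$ is the length of its kernel on $(\mathcal O/p^m\mathcal O)^n$.*

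*Proof:* Let $S:=R\setminus pR$. The elements of $S$ are units of $\mathcal O/p^m\mathcal O$. They act on $W_m$ as isogenies, as one sees on the quotients $p^lW_m/p^{l+1}W_m$.

Let $a\in R$ and $s\in S$. As $R/pR$ is an Ore domain, descending induction on the power of $p$ dividing $a$ gives $s',s''\in S$ with $as'\in sR$ and $s''a\in Rs$. So the matrix can be diagonalized by elementary operations and by multiplications of rows and columns by elements of $S$, pivoting each time on an entry least divisible by $p$. These operations change neither of the two numbers. An entry $p^ls$ with $l\le m$ contributes $l$ to both. $\square$

**2.2. Expansions of $\Psi^{-1}$.** Let $0\le s\le t$. Choose $\alpha$ with $\alpha_{s+1}<\alpha<\alpha_s$, where $\alpha_0:=1$ and $\alpha_{t+1}:=0$. Give $bF^n$ the valuation $v(b)+\alpha n$. Then $a_{n_s}F^{n_s}$ is the only term of $\Psi$ of least valuation. The geometric series therefore gives a two-sided inverse
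$$G_s=\sum_{n\in\mathbb Z}g_s(n)F^n$$
of $\Psi$ in the completion of $E[1/p]$. For $1\le s\le t$ this series shows that
$$v(g_{s-1}(n))\ge-\beta_s-\alpha_sn,\qquad v(g_s(n))\ge-\beta_s-\alpha_sn.\tag{2}$$
The excess tends to $\infty$ for $n\to-\infty$ in the first inequality, and for $n\to+\infty$ in the second. The series $G_0$ has lowest degree $d$, and $G_t$ has highest degree $-c$.

Let $\operatorname{ct}$ denote the coefficient of $F^0$. As $\Psi(G_s-G_{s-1})=0$, we can define linear forms on $N$ by
$$\ell_s(ue):=\operatorname{ct}\big(u(G_s-G_{s-1})\big)\quad(u\in E[1/p]),\qquad\ell:=\sum_{s=1}^t\ell_s .$$
Then $\ell(F_ne)=0$ for $n\in I$, while $\ell(F^ce)$ and $\ell(V^de)$ are units. In particular $\ell(M)=W$. Put $\varphi_j:=\ell\circ F_j$.

**2.2.1. Lemma.** *The maps $\varphi_j$ with $-d<j\le c$ define an isomorphism $M^\natural\to\mathcal O^r$.*

*Proof:* Let $-d\le i<c$. Modulo $p$, the element $\ell(F_jF_ie)$ vanishes unless either $i\ge0$, $j>0$, $i+j\ge c$, or $i<0$, $j\le0$, $i+j\le-d$. It is a unit if $i+j\in\{c,-d\}$. So modulo $p$ the matrix consists of two anti-triangular blocks with units on their antidiagonals. $\square$

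For series $G=\sum g(n)F^n$ and $G'=\sum g'(n)F^n$, define the formal series
$$[G,G']_{ji}:=\sum_n\sigma^j\big(g(n-i-j)\big)\,\sigma^n\big(g'(-n)\big)\,\tau^n .$$
In all matrices below, $j$ indexes the rows and $i$ the columns. Put $H^s:=[G_{s-1},G_s-G_{s-1}]$ and $H:=\sum_{s=1}^tH^s$. By (2), we have $H^s_{ji}\in\mathcal K$ and
$$v(H^s_{ji})\ge\alpha_s(i+j)-2\beta_s.\tag{3}$$
Thus $v(H_{ji})\ge-\lfloor2\Gamma(\frac{i+j}2)\rfloor$ for $i,j\in I$.

**2.3. Proposition.** *The element $\Psi$ acts bijectively on $N^\natural$, and $\ell F^j\Psi^{-1}F^i(e\otimes1)=H_{ji}$.*

*Proof:* Let $Z=\sum z_nF^n$ be such that $v(z_n)+\alpha_sn$ is bounded below and tends to $\infty$ for $n\to-\infty$. For $y\in N$, the numbers $v(\ell_s(F^ny))-\alpha_sn$ are bounded below by (2). Hence
$$(\ell_sZ)(y\otimes1):=\sum_nz_n\ell_s(F^ny)\tau^n$$
defines a $\mathcal K$-linear form on $N^\natural$. We have $(\ell_sZ)\circ u=\ell_s(Zu)$ for $u\in E[1/p]$, as one checks on monomials.

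Put $\Theta_j:=\sum_s\ell_s(F^jG_{s-1})$. Then $\Theta_j\circ\Psi=\ell F^j$. By Lemma 2.2.1, $\Psi$ is injective and thus bijective. Finally, $\Theta_jF^i(e\otimes1)=H_{ji}$ by the definitions. $\square$

**2.4. Theorem.** *Let $U:=\Psi^{-1}M^\natural/M^\natural$. Then:*

**(a)** *$\gamma_M(m)=\operatorname{length}U-\operatorname{length}p^mU$;*

**(b)** *the maps $(\varphi_j)_{j\in I}$ identify $U$ with the image of the map $\mathcal O^I\to(\mathcal K/\mathcal O)^I$ that has the matrix $(p^{\varepsilon(i)+\varepsilon(j)}H_{ji})$.*

*Proof:* The number $\gamma_M(m)$ is the dimension of the group of endomorphisms of the $E$-module $M/p^mM$, cf. [Va, Thm. 2.4 and Subsect. 3.6]. Evaluation at $e$ identifies this group with the kernel of $\Psi$ on $M/p^mM$. By Lemma 2.1.1 its dimension is the length of $U[p^m]$. This proves (a).

As $\Psi e=0$, we have
$$\Psi(e\otimes1)=\sum_na_nF^ne\otimes(\tau^n-\tau^c).$$
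The term $n=c$ is zero, and the term $n=-d$ generates $V^de\otimes\mathcal O$. Hence the elements $\Psi^{-1}F_i(e\otimes1)$ with $i\in I$ generate $U$.

For $y=ue\in N$ we have $\sum_j\sigma^{-j}(a_j\ell(F^jy))=\operatorname{ct}(u(G_t-G_0)\Psi)=0$. So on $N^\natural$ we have $\sum_j\tau^{-j}a_j\ell F^j=0$, and therefore
$$\ell\Psi=\sum_j(1-\tau^{-d-j})\,a_j\,\ell F^j .$$
The term $j=-d$ is zero, and the term $j=c$ is a unit times $\varphi_c$. Let $y\in\Psi^{-1}M^\natural$ satisfy $\varphi_j(y)\in\mathcal O$ for all $j\in I$. Then $\varphi_c(y)\in\mathcal O$, so $y\in M^\natural$ by Lemma 2.2.1. Now (b) follows from Proposition 2.3. $\square$

## 3. The proof of the Main Theorem

We keep the notations of Section 2 through Subsection 3.6.

**3.1. The generic module.** Take one indeterminate $T_P$ for each $P=(n,h)\in\mathbb Z^2$ with $-d\le n\le c$ and $h\ge\Gamma(n)$. Let $\mathcal R$ be the perfection of the ring obtained from $k[T_P]$ by inverting the variables at the vertices of $\Gamma$. From now on $K$ is an algebraic closure of the fraction field of $\mathcal R$, and
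$$\Psi:=\sum_P[T_P]\,p^hF^n .$$
Every element of the form (1) is a specialization of this one. We will prove:

**3.1.1. Theorem.** *For this $\Psi$ and all $m\ge0$ we have $\operatorname{length}p^mU=\rho_\nu(m)$.*

**3.2. Leading terms.** Let $z\in\mathcal K$ and $\lambda\in\mathbb R$ with $v(z)\ge\lambda$. Let $\operatorname{res}_\lambda(z)\in K((\tau))$ be the class of $p^{-\lambda}z$ if $\lambda\in\mathbb Z$, and $0$ otherwise.

Fix an edge $s$. Write $\alpha:=\alpha_s$, $\beta:=\beta_s$, $n_-:=n_{s-1}$, $n_+:=n_s$ and $n_*:=n_-+n_+$. Let $q$ be the denominator of $\alpha$. The polynomial $f:=\sum\operatorname{res}_{\beta-\alpha n}(a_n)F^n$ has as coefficients the variables $T_P$ with $P$ on this edge.

Apply $\operatorname{res}_{-\beta-\alpha n}$ to the coefficients of $G_{s-1}$ and $G_s$. This gives the inverses
$$g^+=\sum_{n\ge-n_-}g^+(n)F^n\in K((F)),\qquad g^-=\sum_{n\le-n_+}g^-(n)F^n\in K((F^{-1}))$$
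of $f$. Hence
$$h_{ji}=h^s_{ji}:=\operatorname{res}_{\alpha(i+j)-2\beta}(H^s_{ji})=[g^+,g^--g^+]_{ji}.$$
The coefficient of $\tau^n$ here can be non-zero only if $n\ge i+j-n_-$ and $n\notin(n_-,n_+)$. This gives three properties.

**(i)** If $i+j>2n_-$, then $h_{ji}\tau^{-n_+}\in K[[\tau]]$, with constant term $\sigma^j(g^+(n_+-i-j))\,\sigma^{n_+}(g^-(-n_+))$.

**(ii)** If $i+j>2n_-$, then $\tau^{-j}h_{ji}\tau^{n_--i}\in K[[\tau]]$, with constant term $g^+(-n_-)\,\sigma^{i-n_-}(g^-(n_--i-j))$.

**(iii)** If $i+j=2n_-$, then $\operatorname{ord}h_{ji}=n_-$.

By a *block* we mean a square matrix $(h_{ji})$ in which $i$ and $j$ run through arithmetic progressions of difference $q$, and all sums $i+j$ lie in $(2n_-,2n_+)\cap(n_*+q\mathbb Z)$. Its *centre* is the value of $i+j$ on its main antidiagonal.

**3.2.1. Lemma.** *Every block is invertible. If its centre is at most $n_*$, then $(h_{ji}\tau^{-n_+})$ is invertible over $K[[\tau]]$. If its centre is at least $n_*$, then $(\tau^{-j}h_{ji}\tau^{n_--i})$ is invertible over $K[[\tau]]$.*

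*Proof:* Consider the elements $g^+(-n_-+ql)$ with $0\le ql\le n_+-n_-$. They are as many as the coefficients of $f$, and these coefficients lie in the perfect field they generate. So they are algebraically independent over $\mathbb F_p$.

Let the centre be at most $n_*$. By (i), the determinant of $(h_{ji}\tau^{-n_+})$ modulo $\tau$ is, up to a non-zero factor, a polynomial in $p$-power roots of these elements. Set them all to $0$, except the one on the main antidiagonal. The result is a non-zero monomial, so the determinant is non-zero. The other case follows in the same way from (ii). $\square$

**3.3. Tight pairs.** Fix $m\ge0$. A *region* is a set of the form
$$A=\{(n,h)\in I\times\mathbb Z\mid h\ge\varepsilon(n)\text{ and }h+\alpha_sn\ge c_s\text{ for all }s\},\qquad c_s\in\mathbb R.$$
We attach to $A$ the following data:

- $a(n)$ is the least $h$ with $(n,h)\in A$;
- $v_s(A)$ is the minimum of $a(n)+\alpha_sn$, and $A_s\subseteq I$ is the set where it is attained;
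- $L_A:=\{x\in\mathcal K^I\mid v(x_i)\ge a(i)\text{ for all }i\}$, and $\bar x_i:=\operatorname{res}_{a(i)}(x_i)$ for $x\in L_A$.

By convexity, $A_s$ is an arithmetic progression whose difference is the denominator of $\alpha_s$, and $\max A_s\le\min A_{s+1}$. For a second region $B$ we use $b$, $v_s(B)$, $B_s$, $L_B$ and $\bar y_j$ in the same way.

Put $\langle y,x\rangle:=\sum_{i,j}y_j\,p^mH_{ji}\,x_i$ and
$$X:=\{x\in L_A\mid\langle L_B,x\rangle\subseteq\mathcal O\},\qquad Y:=\{y\in L_B\mid\langle y,L_A\rangle\subseteq\mathcal O\}.$$
By the Smith normal form, the right module $L_A/X$ and the left module $L_B/Y$ have the same length. Denote it by $\operatorname{rk}(A,B)$. Call $(A,B)$ *tight* if for each $s$ there are $x\in X$ and $y\in Y$ with $\bar x|_{A_s}\ne0$ and $\bar y|_{B_s}\ne0$.

**3.3.1. Proposition.** *If $(A,B)$ is tight, then*
$$\omega:=\max_s\big(2\beta_s-m-1-v_s(A)-v_s(B)\big)<0 .$$

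To prove this, suppose that $\omega\ge0$. Let $\Sigma$ be the set of $s$ at which the maximum is attained. For all $s,i,j$ we have
$$m+a(i)+b(j)+\alpha_s(i+j)-2\beta_s\ge-1-\omega,\tag{4}$$
with equality if and only if $s\in\Sigma$ and $(i,j)\in A_s\times B_s$. As a function of $s$, the left side is minimal exactly when $2n_{s-1}\le i+j\le2n_s$. Thus:

**(∗)** If $s\in\Sigma$ and $(i,j)\in A_s\times B_s$, then $2n_{s-1}\le i+j\le2n_s$. If moreover $i+j=2n_s$, then $s+1\in\Sigma$ and $(i,j)\in A_{s+1}\times B_{s+1}$.

The next two subsections derive a contradiction.

**3.4. Proof of 3.3.1 when $\omega\notin\mathbb Z$.** Fix $s\in\Sigma$ and use the notations of Subsection 3.2. Write $A_s=\{i_1<\dots<i_\kappa\}$ and $B_s=\{j_1<\dots<j_{\kappa'}\}$. Choose $x\in X$ and $y\in Y$ with $\bar x|_{A_s}\neq0$ and $\bar y|_{B_s}\ne0$.

For $(i,j)\in A_s\times B_s$ we have $\omega\equiv\alpha(n_*-i-j)$ modulo $\mathbb Z$. So $i+j\not\equiv n_*$ modulo $q$, and $2n_-<i+j<2n_+$ by (∗). Let $0<\mu<q$ be such that $i_1+j_1+\mu\equiv n_*$ modulo $q$.

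*Step 1: equations for $\bar x$ and $\bar y$.* Let $j':=j_l+\mu$ with $l<\kappa'$. The point $(j',h')$ with $h'+\alpha j'=v_s(B)+\omega$ is integral. It lies at height $\omega$ above an interior point of the segment from $(j_l,b(j_l))$ to $(j_{l+1},b(j_{l+1}))$. So it belongs to $B$, and $h'+\alpha_{s'}j'>v_{s'}(B)+\omega$ for $s'\ne s$.

As $x\in X$, we have $\sum_ip^{h'+m}H_{j'i}x_i\in\mathcal O$. Apply $\operatorname{res}_{-1}$ and use (3). Together with the same argument for $y$, this gives
$$\sum_{i\in A_s}h_{j_l+\mu,\,i}\,\bar x_i=0\quad(l<\kappa'),\qquad\sum_{j\in B_s}\bar y_j\,h_{j,\,i_l+\mu}=0\quad(l<\kappa).\tag{5}$$
Blocks are invertible, so $\kappa>\kappa'-1$ and $\kappa'>\kappa-1$. Thus $\kappa=\kappa'$. Put $z:=i_1+j_\kappa$; we have $z\neq n_*$.

If $z<n_*$, omit the unknowns $\bar x_{i_1}$ and $\bar y_{j_1}$ from (5). What remains are two blocks of centre $z+\mu\le n_*$. If $z>n_*$, omit $\bar x_{i_\kappa}$ and $\bar y_{j_\kappa}$ instead. The two blocks then have centre $z+\mu-q\ge n_*$. Lemma 3.2.1 gives the following, where minima are taken over $A_s$ and $B_s$ (for $\kappa=1$ there is nothing to prove):

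- if $z<n_*$, then $\operatorname{ord}\bar x_i$ is minimal at $i_1$ and $\operatorname{ord}\bar y_j$ is minimal at $j_1$;
- if $z>n_*$, then $i+\operatorname{ord}\bar x_i$ is minimal at $i_\kappa$ and $j+\operatorname{ord}\bar y_j$ is minimal at $j_\kappa$.

*Step 2: moving one coefficient of $\Psi$.* Put
$$n^\circ:=n_-+n_*-i_1-j_1\ \text{ if }z<n_*,\qquad n^\circ:=n_++n_*-i_\kappa-j_\kappa\ \text{ if }z>n_*.$$
Then $n_-<n^\circ<n_+$, and $P:=(n^\circ,\Gamma(n^\circ)+\omega)$ is an integral point. Let $\theta$ be a $k$-automorphism of $K$ that sends $T_P$ to $T_P+1$ and fixes the other variables. It acts coefficientwise on all our series.

We have $\theta G_l-G_l=-(\theta G_l)(\theta\Psi-\Psi)G_l$ for every $l$. Since $n^\circ$ is interior to the edge $s$, it follows that
$$v(\theta H^{s'}_{ji}-H^{s'}_{ji})\ge\alpha_{s'}(i+j)-2\beta_{s'}+\omega,\tag{6}$$
with strict inequality for $s'\ne s$. For $s'=s$, the residue at this level is
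$$\delta_{ji}=[\dot g^+,g^--g^+]_{ji}+[g^+,\dot g^--\dot g^+]_{ji},\qquad\dot g^\pm:=-g^\pm F^{n^\circ}g^\pm .$$

Both $\theta\langle\theta^{-1}y,x\rangle$ and $\langle y,\theta x\rangle$ lie in $\mathcal O$. Apply $\operatorname{res}_{-1}$ to their difference. By (4) and (6),
$$\sum_{(i,j)\in A_s\times B_s}\bar y_j\,\delta_{ji}\,\theta(\bar x_i)=0.\tag{7}$$

*Step 3: one term of (7) dominates.* The series $\dot g^+$ has lowest degree $n^\circ-2n_-$, and $\dot g^-$ has highest degree $n^\circ-2n_+$. So for $i+j>2n_-$ the two summands of $\delta_{ji}$ have orders at least
$$\max(n_+,\ i+j+n^\circ-2n_-)\qquad\text{and}\qquad\max(2n_+-n^\circ,\ i+j-n_-).$$
Each bound is attained when the two numbers inside its maximum agree.

If $z<n_*$, we get $\operatorname{ord}\delta_{ji}\ge n_+$ on $A_s\times B_s$, with equality exactly at $(i_1,j_1)$. If $z>n_*$, we get $\operatorname{ord}\delta_{ji}\ge i+j-n_-$, with equality exactly at $(i_\kappa,j_\kappa)$. The automorphism $\theta$ preserves orders. By Step 1, the sum (7) has a single term of least order. This is a contradiction. $\square$

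**3.5. Proof of 3.3.1 when $\omega\in\mathbb Z$.** Let $\Phi_{ji}$ be the sum of the $h^s_{ji}$ over those $s\in\Sigma$ with $(i,j)\in A_s\times B_s$. By (3) and (4), we have $\Phi_{ji}=\operatorname{res}_{-1}(p^{\omega+m+a(i)+b(j)}H_{ji})$. Hence $\Phi\bar x=0$ for $x\in X$, and $\bar y\Phi=0$ for $y\in Y$.

*Step 1: a square submatrix.* Let $s_0:=\min\Sigma$. Let $s_1\ge s_0$ be the first index $s$ for which the condition
$$|A_s|=|B_s|\quad\text{and}\quad\max A_s+\max B_s=2n_s$$
fails. It does fail for $s=t$. By (∗), we have $s_0,\dots,s_1\in\Sigma$.

Suppose that $|A_{s_1}|=|B_{s_1}|$. It cannot happen that $\max A_{s_1}\in A_{s'}$ and $\max B_{s_1}\in B_{s''}$ for some $s',s''\in\Sigma$ greater than $s_1$. Indeed, both memberships would then hold for $\min(s',s'')$, and (∗) would give $\max A_{s_1}+\max B_{s_1}=2n_{s_1}$.

The argument below is symmetric in $(A,x)$ and $(B,y)$. We may therefore assume one of the following:

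- $|A_{s_1}|<|B_{s_1}|$;
- $|A_{s_1}|=|B_{s_1}|$, and $\max B_{s_1}$ lies in no $B_s$ with $s\in\Sigma$ and $s>s_1$.

For $s_0\le s\le s_1$, let $B'_s$ consist of the first $|A_s|$ elements of $B_s$. Let $A'$ and $B'$ be the unions of these $A_s$ and $B'_s$. Then $\Phi_{ji}=0$ for $j\in B'$ and $i\notin A'$. We will show that $(\Phi_{ji})_{j\in B',\,i\in A'}$ is invertible. This forces $\bar x|_{A'}=0$ for all $x\in X$, which contradicts tightness.

*Step 2: corners.* Call $(i,j)\in A_s\times B'_s$ a *lower corner* of $s$ if $i+j=2n_{s-1}$, and an *upper corner* of $s$ if $i+j=2n_s$. For $s<s_1$, the upper corner of $s$ exists and is the lower corner of $s+1$. Distinct corners lie in distinct rows and in distinct columns.

Define the *weight* of an entry in position $(j,i)$ to be its order minus $(i+j)/2$. By 3.2 (i) to (iii), the entries of our submatrix have weight $0$ at the corners and positive weight elsewhere.

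Remove the rows and columns of the corners. What remains is block diagonal, with one block, possibly empty, for each $s$. These blocks are invertible. So it suffices to show that the Schur complement on the rows and columns of the corners is invertible.

*Step 3: the Schur complement.* The block of $s$ changes only entries $(j,i)$ with $(i,j)\in A_s\times B'_s$. Lemma 3.2.1 and 3.2 (i), (ii) give two estimates:

- if its centre is at most $n_*$, the change has weight at least $n_+-(i+j)/2$;
- if its centre is at least $n_*$, the change has weight at least $(i+j)/2-n_-$.

If $s$ has only a lower corner, the centre is $2n_-+q|A_s|\le n_*$, and $i+j<2n_+$ on $A_s\times B'_s$. If $s$ has only an upper corner, the centre is $2n_+-q|A_s|\ge n_*$, and $i+j>2n_-$. If $s$ has both corners, the centre is $n_*$ and both estimates apply. If it has none, nothing is changed.

Thus all changes have positive weight. In the Schur complement, each row and each column has exactly one entry of weight $0$, and its other entries have positive weight. Suppose that it had a non-zero kernel vector $(u_i)$. Choose a corner $(i,j)$ with $\operatorname{ord}u_i+i/2$ minimal. The equation of row $j$ would then have a single term of least order, which is impossible. This ends the proof of Proposition 3.3.1. $\square$

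**3.6. Proof of 3.1.1.** A *cover* is a pair of functions $a,b:I\to\mathbb Z$ with $a,b\ge\varepsilon$ and
$$a(i)+b(j)+m\ge\Big\lfloor2\Gamma\Big(\frac{i+j}2\Big)\Big\rfloor\qquad(i,j\in I).$$
Its *size* is $\sum_n(a(n)+b(n)-2\varepsilon(n))$.

We recall Egerváry's theorem [Sc, Thm. 17.1]. For a square matrix $(z_{ij})$ of non-negative integers, the maximum of $\sum z_{i\pi(i)}$ over permutations $\pi$ equals the minimum of $\sum u_i+\sum u'_j$ over non-negative integers with $u_i+u'_j\ge z_{ij}$. The map $n\mapsto c-n$ identifies $I$ with $J$. So the least size of a cover is $\rho_\nu(m)$.

Let $\Omega$ be the region defined by $h\ge\varepsilon(n)$ alone. By Theorem 2.4 (b), we have $\operatorname{length}p^mU=\operatorname{rk}(\Omega,\Omega)$. A cover defines two sublattices of $L_\Omega$ on which the pairing is integral, by (3). Their colengths add up to its size. Hence $\operatorname{rk}(\Omega,\Omega)\le\rho_\nu(m)$.

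For the converse, start with $(A,B)=(\Omega,\Omega)$. Suppose that $(A,B)$ is not tight, say because $\bar x|_{A_s}=0$ for all $x\in X$. Remove from $A$ the points $(n,a(n))$ with $n\in A_s$. The result is a region and $X$ is unchanged, so $\operatorname{rk}(A,B)$ drops by exactly $|A_s|$. The same applies to $B$.

After finitely many steps we reach a tight pair, having removed at most $\operatorname{rk}(\Omega,\Omega)$ points. By Proposition 3.3.1 and (4), its functions satisfy $a(i)+b(j)+m>2\Gamma(\frac{i+j}2)-1$. So they form a cover, and $\rho_\nu(m)\le\operatorname{rk}(\Omega,\Omega)$. $\square$

**3.7. Proof of 1.2.** Now let $\nu$ be arbitrary. By convexity,
$$w(i,j)\le(\xi_i+\xi_j)/2.\tag{8}$$
Consider the permutation of $J$ that reverses the integers strictly between the abscissae of any two consecutive lattice points of $\nu$, and fixes the other elements. It gives equality in (8). Hence $\rho_\nu(0)=\sum\xi_i$. Direct summation shows that $\sum\xi_i=cd-\sum_{i<j}(\lambda_j-\lambda_i)$.

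Removing the ordinary direct factor of a $p$-divisible group changes neither $\gamma$ nor $\rho_\nu$. If $\nu$ is ordinary, both vanish. Otherwise, form $\mathcal R$ and $\Psi$ for the part of $\nu$ with slopes in $(0,1)$. The module $W(\mathcal R)[F,V]/W(\mathcal R)[F,V]\Psi$ defines a $p$-divisible group over the perfect ring $\mathcal R$, by Gabber's theorem [La, Thm. D]. Multiply it by the ordinary factor. By Theorems 2.4 (a) and 3.1.1, the generic fibre of this family satisfies
$$\gamma(m)=\rho_\nu(0)-\rho_\nu(m).\tag{9}$$

Let $n>cd$, so that level $n$ determines all our groups, cf. [GV, Cor. 1]. Let $\mathcal B$ be the algebraic $k$-stack of truncated Barsotti–Tate groups of level $n$, codimension $c$ and dimension $d$. Let $\zeta\in\mathcal B$ be the image of the generic point of $\operatorname{Spec}\mathcal R$.

Every point with Newton polygon $\nu$ and $a$-number one lies in the image of $\operatorname{Spec}\mathcal R$. Every $p$-divisible group is a specialization of one with the same Newton polygon and $a$-number at most one, by [Oo2, 2.8]. Hence every point of $\mathcal B$ with Newton polygon $\nu$ is a specialization of $\zeta$. The fibre dimension of a group scheme of finite type is upper semicontinuous. So (9) implies (a).

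The morphism $\mathcal A\to\mathcal B$ is smooth by versality, cf. [Il, Thm. 4.4 and Cor. 4.8]. Thus generizations lift along it, and every generic point of $\mathcal N_\nu$ maps to $\zeta$. By semicontinuity, the locus in $\mathcal N_\nu$ where (9) holds for all $m\le n$ is open and dense. Both sides of (9) are constant for $m\ge n$. This proves (b). $\square$

**3.8. Proof of 1.2.1.** By (8), we have $\rho_\nu(m)\le\sum(\xi_i-m)_+$. The identity permutation gives $\rho_\nu(m)\ge\sum(\lfloor\xi_i\rfloor-m)_+$. This proves (a).

The sum $\sum(\xi_i-m)_+$ is largest when $\nu$ is linear. In that case it is the sum of the values at the integers of a tent function of area $(2cd-mr)^2/4cd$, with peak at the integer $c$. The slopes of this function are $2d/r$ and $-2c/r$. So its two feet make the sum exceed the area by at most $\frac18(2d/r+2c/r)=\frac14$. This proves (b). $\square$

## 4. Application to Siegel modular varieties

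Let $p>2$ and $c=d=g$. Let $\mathcal A_g$ be the moduli scheme over $k$ of principally polarized abelian varieties of dimension $g$, with a level structure of level at least $3$ and prime to $p$. Let $(D,\Lambda)$ be the principally quasi-polarized $p$-divisible group at a closed point, and let $\nu$ be its Newton polygon. Put $\gamma_{D,\Lambda}(m):=\dim\mathbf{Aut}((D,\Lambda)[p^m])$. The level $m$ stratum $\mathfrak s_{D,\Lambda}(m)\subseteq\mathcal A_g$ has codimension $\gamma_{D,\Lambda}(m)$, by [Va, Cor. 4.3 and Example 4.5].

Define $\rho^+_\nu(m)$ as in Definition 1.1, with $J$ replaced by $J\cap[1,g]$.

**4.1. Theorem.** *For all $m\ge1$ we have*
$$\dim\mathfrak s_{D,\Lambda}(m)\le\frac{g(g+1)}2-2\sum_{i=1}^g\nu(i)+\rho^+_\nu(m).$$
*Equality holds for all $m$ on a dense open subset of the Newton polygon stratum of $\nu$ in $\mathcal A_g$.*

For instance, the level $m$ stratum through a generic supersingular point has dimension $(g-m)(g-m+1)/2$ for $m\le g$. In the proof we may again assume that all slopes lie in $(0,1)$.

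**4.2. Symmetric relations.** Let $*$ be the anti-involution of $E$ that fixes $W$ and exchanges $F$ and $V$. Put $G:=G_t-G_0$. If $\Psi^*=\Psi$, then $G_s^*=G_{t-s}$ and $G^*=-G$. In this case
$$\psi(ue,u'e):=\operatorname{ct}(uGu'^*)\tag{10}$$
is an alternating form on $M$ with $\psi(Fx,y)=\sigma\psi(x,Vy)$. It is perfect by Lemma 2.2.1.

Conversely, let $(M,\psi)$ be principally quasi-polarized, of $a$-number one. By Oort's normal form [Oo1, Lem. 2.3], it has a generator $e$ with $\psi(F^ne,e)=0$ for $0\le n<g$. Then $\psi(F_ne,e)=0$ for all $n\in I$. After multiplying $\Psi$ by a unit of $W$, we therefore have $\psi(\cdot,e)=\ell$, and (10) follows.

As $\psi$ is alternating, $G^*=-G$. Thus $\Psi^*G=0$, so $\Psi^*e=0$, and so $\Psi^*=b\Psi$ for a scalar $b$. This gives $G^*=-Gb^{-1}$, whence $b=1$. So all such $(M,\psi)$ arise from symmetric relations.

We now use only the variables $T_P$ with $P=(n,h)$ and $n\ge0$, and take
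$$\Psi:=\sum_{n=0}[T_P]p^h+\sum_{n>0}p^h\big([T_P]F^n+V^n[T_P]\big).$$

**4.3. The symmetric part of $U$.** The coefficient of $F^n$ in $(\sum z_lF^l)^*$ is $p^{-n}\sigma^n(z_{-n})$. So for any two series $Z,Z'$ we have
$$p^{i+j}\tau^j[Z,Z']_{-j,-i}\,\tau^i=[Z'^*,Z^*]_{ji}.$$
Hence $p^{i+j}\tau^jH_{-j,-i}\tau^i-H_{ji}=[G_0,G_0]_{ji}-[G_t,G_t]_{ji}$. For $i,j\in I$ both brackets vanish for reasons of degree. Thus
$$p^{i+j}\tau^jH_{-j,-i}\,\tau^i=H_{ji}.\tag{11}$$

Let $(\mathbf e_i)$ be the standard basis of $\mathcal O^I$. In Theorem 2.4 (b), use the basis $\mathbf e_0$, $\mathbf e_i\pm\mathbf e_{-i}\tau^i$ and the coordinates $\varphi_0$, $\varphi_j^\pm:=\varphi_j\pm\tau^j\varphi_{-j}$, where $0<i,j<g$. By (11) the matrix becomes block diagonal. So $U=U^+\oplus U^-$, where $U^+$ is the common kernel of the $\varphi_j^-$. The matrix that presents $U^+$ is $2\tilde H$, with indices in $[0,g)$ and
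$$\tilde H_{ji}:=\begin{cases}H_{ji}+p^j\tau^jH_{-j,i}&\text{if }i,j>0,\\ H_{ji}&\text{if exactly one of }i,j\text{ is }0,\\ H_{00}/2&\text{if }i=j=0.\end{cases}$$

Let $\dagger$ be the adjoint involution on the endomorphisms of the $E$-module $M/p^mM$. By the Cayley transform, the groups $\{x\mid x^\dagger x=1\}$ and $\{x\mid x+x^\dagger=0\}$ have the same dimension, namely $\gamma_{D,\Lambda}(m)$.

Put $z:=x+x^\dagger$. Then $\varphi_j^-(xe)=\psi(F^je,ze)$. If these elements vanish for $0<j<g$, then $\varphi_j(ze)=0$ for all $j\in I$, because $z^\dagger=z$. By Lemma 2.1.1 and Theorem 2.4 (b), only finitely many endomorphisms $z$ have this property. So $\{x\mid x+x^\dagger=0\}$ has finite index in the common kernel of the maps $x\mapsto\varphi_j^-(xe)$. Lemma 2.1.1 now gives
$$\gamma_{D,\Lambda}(m)=\operatorname{length}U^+-\operatorname{length}p^mU^+.\tag{12}$$

**4.4. Tight pairs for $\tilde H$.** We repeat Subsection 3.3 for $\tilde H$, with the index set $[0,g)$ and only the edges with $\alpha_s\le1/2$. We check that Proposition 3.3.1 remains true.

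Let $s^*$ be the mirror edge of $s$; thus $\alpha_{s^*}=1-\alpha_s$ and $\beta_{s^*}=\beta_s$. Define $\tilde H^s$ like $\tilde H$, starting from the sum of the $H^{s'}$ over the set $\{s,s^*\}$. Then $\tilde H=\sum\tilde H^s$, and (3) holds for $\tilde H^s$. Let $\tilde h^s$ be its leading term.

*Edges with $\alpha_s<1/2$.* Let $(i,j)\ne(0,0)$. For each summand of $\tilde H^s_{ji}$ other than $H^s_{ji}$, the estimate (3) gives a strictly better bound. The same holds for the estimate (6). The mirror term of $\theta\Psi-\Psi$ has negative degree, so it does not contribute to the residue of $\theta H^s-H^s$. Thus $h^s_{ji}$ and $\delta_{ji}$ are unchanged. The coefficients of $f$ are still independent variables.

The pair $(0,0)$ occurs in (∗) only as a lower corner. Then $\tilde h^s_{00}=(h^s_{00}+h^{s-1}_{00})/2$, which has weight $0$. So Subsections 3.4 and 3.5 apply to these edges as they stand.

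*The edge with $\alpha_s=1/2$, if there is one.* Here $n_-=-n_+$. By 3.2 (i) and (ii), for $i+j>-2n_+$ the weight of $h_{ji}$ is at least $n_++|i+j|/2$, with equality if $i+j=0$. Hence:

**(∗∗)** For $i,j\ge0$ with $i+j\le2n_+$, the weight of $\tilde h^s_{ji}$ is at least $n_+$, with equality exactly when $i=j$.

So the principal submatrices in this range are invertible. Moreover, the translation by $(-1,\frac12)$ preserves $h+\alpha_sn$, and it increases both $h$ and the other forms $h+\alpha_{s'}n$. Therefore the progressions $A_s$ and $B_s$ start at $0$ or $1$.

Suppose that $s\in\Sigma$ and $\omega\notin\mathbb Z$. Then $A_s$ and $B_s$ have opposite parities. By symmetry assume that $\max A_s<\max B_s$. For $j'\in A_s$, the point $(j',h')$ with $h'+j'/2=v_s(B)+\omega$ is integral. By the translation just described, it lies in $B$ and satisfies $h'+\alpha_{s'}j'>v_{s'}(B)+\omega$ for $s'\ne s$. As in (5), the principal submatrix on $A_s$ annihilates $\bar x|_{A_s}$ for every $x\in X$. This contradicts tightness.

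Suppose that $s\in\Sigma$ and $\omega\in\mathbb Z$. In Subsection 3.5 we then have $s=s_0$ and $B'_s=A_s$, and $s$ has no lower corner. The block of $s$ is a principal submatrix. By (∗∗) it is invertible, and it changes the Schur complement by a term of weight at least $n_+>0$. The rest of Subsection 3.5 is unchanged.

**4.5. Proof of 4.1.** Subsection 3.6 now gives $\operatorname{length}p^mU^+=\rho_\nu^+(m)$. The permutation of Subsection 3.7 preserves $J\cap[1,g]$, so $\rho^+_\nu(0)=2\sum_{i=1}^g\nu(i)$. By (12), the generic symmetric relation satisfies $\gamma_{D,\Lambda}(m)=\rho^+_\nu(0)-\rho^+_\nu(m)$.

We conclude as in Subsection 3.7, using the stack of principally quasi-polarized truncated Barsotti–Tate groups of a level $n\ge g$. Besides Subsection 4.2, this requires three known facts:

- level $n$ determines $(D,\Lambda)$, cf. [LNV, Sect. 1];
- $\mathcal A_g$ is smooth over this stack, cf. [We, Sect. 2];
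- every $(D,\Lambda)$ is a specialization of a principally quasi-polarized group with the same Newton polygon and $a$-number at most one, cf. [Oo2, 3.10].

This ends the proof of Theorem 4.1. $\square$
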